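# Sharp Superradiant Suppression, and Its Breakdown, for Massive Scalar Fields on a Rotating Charged dS Black Hole in Conformal Weyl Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the small-$\Lambda$ behaviour of the superradiant amplification factor of a charged, conformally coupled scalar of mass $\mu$ on the rotating charged de Sitter black hole of conformal Weyl gravity (CWG). A recent WKB estimate put the suppression at $e^{-2\mu/\sqrt\Lambda}$. We prove that it is $e^{-2\pi\sqrt3\,\mu/\sqrt\Lambda}$ and obtain the prefactor. The law holds uniformly over the superradiant window, except at a discrete infinite set of masses. Arbitrarily near each of those masses the amplification has a real-frequency pole. For light fields we derive a formula that is uniform in $\mu/\sqrt\Lambda$ and joins the massless and massive sectors. When $\mu^2\gg\Lambda$, its frequency average is elementary and does not depend on the black hole spin or the multipole. The same formula shows that, for every positive value of $\mu^2/\Lambda$, the black hole has growing modes once $\Lambda$ is small enough, and that their growth rates are only logarithmically small.

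## 1. Introduction

A rotating or charged black hole amplifies bosonic waves of sufficiently low frequency [1]. If the amplified wave is sent back to the horizon, by a mirror or by the mass of the field, it can grow exponentially [2,3,4]. Both effects depend on the geometry far from the hole, so they can distinguish general relativity (GR) from other theories of gravity.

In de Sitter ($dS$) backgrounds the amplification factor $Z_{lm}$ is measured at the cosmological horizon. Numerical work on Reissner–Nordström–$dS$ has found resonant peaks of $Z_{lm}$ [5]. Kerr–$dS$ is now known to be mode stable for squared Klein–Gordon masses up to $\sqrt2\Lambda$ [6].

CWG has a rotating charged $dS$ solution, here called $KNdSCG$, in which the charge enters the lapse through a term linear in $r$ [7,8]. For static CWG black holes such a term produces a second stage of ringing [9]. For massive fields it also produces a second potential peak, and hence echoes [10].

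Superradiance on $KNdSCG$ was studied by Gartlan, March, Rodriguez, Rodriguez and Shen [11]. They treated the massless field through the Heun connection problem. For the massive field they gave the order-of-magnitude WKB estimate $Z_{lm}\propto e^{-2\mu/\sqrt\Lambda}Z^{(far)}_{lm}$, leaving $Z^{(far)}_{lm}$ undetermined. They inferred that superradiant instabilities are reduced.

Here we replace that estimate by asymptotic formulas with proofs. With $H^2=\Lambda/3$ and $\gamma=Q^2/6M$, the main result for fixed $\mu>0$ and fixed superradiant frequency is

$$
Z_{lm}=\frac{2(r_+^2+a^2)(\omega_+-\omega)\sinh(2\pi\omega/\gamma)}{\mu\sqrt\gamma\,|\mathcal A(\omega,\mu)|^2}\;e^{-2\pi\mu/H}\,\big(1+o(1)\big),\qquad \Lambda\to0 .
$$

Here $\omega_+$ is the superradiant threshold and $\mathcal A$ is a $\Lambda$-independent coefficient defined in (25). The constant multiplying $\mu/\sqrt\Lambda$ in the exponent is therefore $2\pi\sqrt3\approx10.9$, not $2$. We also find the masses near which this law fails to be uniform, describe the crossover to the massless case, and show that the suppressing barrier makes the black hole unstable.

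Several ingredients are known. Pöschl–Teller potentials describe near-extremal $dS$ black holes in GR [12] and CWG [13]. Summing repeated reflections of an amplified wave goes back to [2,14], and a later version is in [15]. Stationary scalar clouds and their link to instability appear in [4,16]. Our new step is to show that a Pöschl–Teller barrier governs the whole far region of $KNdSCG$, far from extremality, with an error bound independent of the barrier's height.

Sections 2 and 3 put the radial equation in normal form, and Section 4 solves the barrier and bounds the error. Section 5 treats light fields and Section 6 fields of fixed mass. Section 7 discusses the results. We set $\hbar=c=G=4\pi\varepsilon_0=1$.

## 2. Horizons of the Charged Rotating de Sitter Black Hole in Conformal Weyl Gravity

In the form used in [11], the metric is

$$
g=\rho^2\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Big)+\frac{\Delta_\theta\sin^2\theta}{\Xi^2\rho^2}\big(a\,dt-(r^2+a^2)d\varphi\big)^2-\frac{\Delta}{\Xi^2\rho^2}\big(dt-a\sin^2\theta\,d\varphi\big)^2 ,
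$$

and the gauge potential is $-Qr(dt-a\sin^2\theta\,d\varphi)/\Xi\rho^2$. Here $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+a^2H^2\cos^2\theta$, $\Xi=1+a^2H^2$, and

$$
\Delta=(r^2+a^2)(1-H^2r^2)-2Mr+\gamma r^3 . \tag{1}
$$

We assume that $Q\neq0$ and that the hole is nonextremal, meaning that at $H=0$ the cubic $\Delta$ has simple roots $r_n<0\le r_-<r_+$. The case $a=0$ is allowed. These roots are analytic in $H^2$ near $0$. Their sum is $r_0=-1/\gamma+O(H^2)$, and by Vieta's formula the cosmological horizon lies at $r_c=\gamma/H^2-r_0$.

Put $x=r-r_0$ and $\tilde\gamma=\gamma-2H^2r_0$. Then $\Delta=fh$ exactly, where

$$
f=H^2(r_c-r)\,x=\tilde\gamma x-H^2x^2,\qquad
h=\frac{(r-r_n)(r-r_-)(r-r_+)}{x}=r^2+p_1+\frac{p_2}{x}. \tag{2}
$$

The constants $p_1,p_2$ are analytic in $H^2$. The choice of $r_0$ removes the linear term from $h$.

We define a radial coordinate $s$ by

$$
\frac1x=\tilde\gamma\,(e^{-s}+\epsilon),\qquad \epsilon=\frac{H^2}{\tilde\gamma^2},\qquad\text{so that}\qquad f=\frac{e^s}{(1+\epsilon e^s)^2},\qquad \frac{dr}{ds}=\frac f{\tilde\gamma}. \tag{3}
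$$

The cosmological horizon is at $s=\infty$, and $e^s=1+\gamma r$ when $H=0$. We fix a number $s_1$ larger than the $H=0$ value of $\ln(1+\gamma r_+)$.

## 3. The Conformally Coupled Scattering Problem

A field of mass $\mu$ and charge $q$ obeys $(D^\alpha D_\alpha-\mu^2-\tfrac16\mathrm{Scal})\Phi=0$, where $\mathrm{Scal}$ is the Ricci scalar. Setting $\Phi=e^{-i\omega t+im\varphi}S(\theta)R(r)$ gives [11]

$$
(\Delta R')'+\Big[\frac{W^2}{\Delta}-(\mu^2+2H^2)r^2+\gamma r-\lambda\Big]R=0,\qquad W=\Xi\big[\omega(r^2+a^2)-am\big]-qQr . \tag{4}
$$

The separation constant $\lambda=\lambda_{lm}$ is an eigenvalue of

$$
-\frac1{\sin\theta}\partial_\theta\,\Delta_\theta\sin\theta\,\partial_\theta+\frac{\Xi^2(m-a\omega\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}+a^2(\mu^2+2H^2)\cos^2\theta .
$$

For real parameters it is real and simple. It is therefore analytic in $(\omega,\mu^2,H^2)$ near real values [17, Ch. VII], and $\partial\lambda/\partial\mu^2=a^2\langle\cos^2\theta\rangle\ge0$.

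Define $\omega_+$ and $\omega_c$ by $W(r_j)=\Xi(r_j^2+a^2)(\omega-\omega_j)$ for $j=+,c$. As $H\to0$,

$$
\omega_c=O(H^2),\qquad \omega_+\to\omega_*:=\frac{am+qQr_+}{r_+^2+a^2}\bigg|_{H=0}.
$$

We assume $\omega_*>0$. The case $\omega_*<0$ follows by complex conjugation.

From now on $M,a,Q,q,l,m$ are fixed and we write $Z=Z_{lm}$. Constants in estimates may depend on these parameters and on the compact sets named, but never on $\mu/H$.

For $u=\sqrt h\,R$, equation (4) becomes

$$
\partial_s^2u+\big(k^2-V+E\big)u=0,\qquad V=\frac{\eta e^s}{(1+\epsilon e^s)^2},\qquad \eta=\frac{\mu^2}{\tilde\gamma^2}, \tag{5}
$$

where

$$
k=\frac{W(r_c)}{\tilde\gamma\,h(r_c)}=\frac{\omega-\omega_c}{\gamma}\big(1+O(H^2)\big).
$$

Appendix A gives $E$ explicitly and shows that $e^sE$ is analytic in $(e^{-s},\omega,\mu^2,H^2)$ for $s_1\le s\le\infty$. In particular, for bounded $\omega$ and $\mu$,

$$
|E|\le Ce^{-s},\qquad \big|E-E|_{\mu=H=0}\big|\le C(\mu^2+H^2)e^{-s}\qquad(s\ge s_1). \tag{6}
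$$

We use two solutions. The ingoing one is $u_{in}=\sqrt h\,R_{in}$, with

$$
R_{in}=(r-r_+)^{-iW(r_+)/\Delta'(r_+)}\big(1+O(r-r_+)\big).
$$

By Frobenius theory, its Cauchy data at $s_1$ are analytic in $(\omega,\mu^2,H^2)$ near real values. The outgoing one satisfies $u_{up}\sim e^{iks}$ as $s\to\infty$.

Write $[u,v]=u\,\partial_sv-v\,\partial_su$, and $u_{in}\sim\mathcal Ie^{-iks}+\mathcal Re^{iks}$ as $s\to\infty$. For real $\omega$ the flux $\Delta\,\mathrm{Im}(\bar RR')$ is constant, so

$$
-W(r_+)=\tilde\gamma\,\mathrm{Im}(\bar u_{in}\partial_su_{in})=\tilde\gamma k\big(|\mathcal R|^2-|\mathcal I|^2\big). \tag{7}
$$

The amplification factor at the cosmological horizon is therefore

$$
Z=\frac{|\mathcal R|^2}{|\mathcal I|^2}-1=\frac{-W(r_+)}{\tilde\gamma k\,|\mathcal I|^2},\qquad 2ik\,\mathcal I=[u_{in},u_{up}]. \tag{8}
$$

It is positive exactly in the window $\omega_c<\omega<\omega_+$. A zero of $\mathcal I$ with $\mathrm{Im}\,\omega>0$ is an exponentially growing mode that is regular on both future horizons.

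## 4. The Cosmological Barrier

### 4.1 Exact solution of the barrier

Define

$$
\beta=\frac{\mu^2}{H^2},\qquad \nu=\sqrt{\beta-\tfrac14},\qquad \alpha_\pm=\tfrac12\pm i\nu,\qquad z=\frac{\epsilon e^s}{1+\epsilon e^s},\qquad L=\ln\frac{\tilde\gamma^2}{\mu^2+H^2}.
$$

Then $V=\beta z(1-z)$ is a Pöschl–Teller barrier. Since $e^{-L}=\eta+\epsilon=\epsilon(1+\beta)$, it satisfies $V\le e^{s-L}$. The function $\cosh\pi\nu$ is real, vanishes at $\beta=0$, and increases with $\beta$.

If $E$ is dropped, the outgoing solution of (5) is $\psi=e^{iks}\chi_k$, where $\chi_k=F(\alpha_+,\alpha_-;1-2ik;1-z)$ and $F$ is the hypergeometric function. The Gauss connection formula [18, §15.10] gives

$$
\psi=c_+e^{iks}F_++c_-e^{-iks}F_-,\qquad F_\pm=F(\alpha_+,\alpha_-;1\pm2ik;z), \tag{9}
$$

$$
c_+=\Gamma(1-2ik)\Gamma(-2ik)(1+\beta)^{2ik}\,\Pi,\qquad c_-=\Gamma(1-2ik)\Gamma(2ik)\,\epsilon^{-2ik}\,\frac{\cosh\pi\nu}{\pi}, \tag{10}
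$$

where

$$
\Pi=\frac{(1+\beta)^{-2ik}}{\Gamma(\alpha_+-2ik)\,\Gamma(\alpha_--2ik)} .
$$

For real $k$, the transmission probability of the barrier is

$$
\mathcal T=|c_+|^{-2}=\frac{\sinh^22\pi k}{\sinh^22\pi k+\cosh^2\pi\nu}. \tag{11}
$$

Its reflection amplitude is

$$
\sigma=\frac{c_-}{c_+}=\hat\sigma\,e^{2ikL},\qquad \hat\sigma=\frac{\Gamma(2ik)}{\Gamma(-2ik)}\,\frac{\cosh\pi\nu}{\pi\Pi}, \tag{12}
$$

and $|\sigma|^2=1-\mathcal T$ for real $k$.

We need two uniform estimates. First, Stirling's formula gives

$$
\pi\Pi/\cosh\pi\nu\to1\qquad(\beta\to\infty), \tag{13}
$$

locally uniformly in $k$. Put $N=1+\cosh\pi\nu$. Then $|\Pi|\le CN$ for bounded $k$ and all $\beta\ge0$. In the region $\mathrm{Re}\,k>0$, $\mathrm{Im}\,k>-\frac14$ the function $\Pi$ has no zeros. On compact subsets of this region we thus also have $|\Pi|\ge N/C$, and $\hat\sigma$ is analytic and bounded uniformly in $\beta$.

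Second, for $|\mathrm{Im}\,k|\le\frac14$ the ratio of successive terms of the series $F_\pm$ obeys

$$
\frac{(j^2+j+\beta)\,z}{(j+1)\,|j+1\pm2ik|}\le2z+\frac{2\beta z}{(j+1)^2}\le2e^{s-L}. \tag{14}
$$

Hence $F_\pm=1+O(e^{s-L})$ for $s\le L-2$.

### 4.2 An error bound independent of the barrier height

Let $\delta=\mathrm{Im}\,k\ge0$. We claim that

$$
|u_{up}(s)-\psi(s)|\le Ce^{-s}\,e^{-\delta s}\chi_{i\delta}(s)\qquad(s\ge s_1), \tag{15}
$$

where $C$ depends only on the constant in (6).

To prove this, write $u_{up}=e^{iks}\tilde\chi$. Then

$$
\tilde\chi(s)=1+\int_s^\infty D_k(s'-s)\,(V-E)(s')\,\tilde\chi(s')\,ds',\qquad D_k(y)=\int_0^ye^{2ik\tau}d\tau ,
$$

and $\chi_k$ solves the same equation with $E=0$. Let $\tilde\phi$ solve it with $k$ replaced by $i\delta$ and $-E$ replaced by $|E|$. The Neumann series converge because $V$ and $E$ decay exponentially. Since $V\ge0$ and $|D_k|\le D_{i\delta}$, comparing the terms that contain at least one factor of $E$ gives

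$$
|\tilde\chi-\chi_k|\le\tilde\phi-\chi_{i\delta}.
$$

The power series of $\chi_{i\delta}$ in $1-z$ has nonnegative coefficients, so $p=e^{-\delta s}\chi_{i\delta}$ is positive and nonincreasing. The ratio $w=\tilde\phi/\chi_{i\delta}$ satisfies $\partial_s(p^2\partial_sw)=|E|p^2w$. Integrating twice from infinity,

$$
w(s)=1+\int_s^\infty\Big(\int_s^{s'}\frac{p(s')^2}{p(\tau)^2}\,d\tau\Big)|E(s')|\,w(s')\,ds' .
$$

The inner integral is at most $s'-s$. Gronwall's inequality and (6) then give

$$
w\le\exp\int_s^\infty(s'-s)|E|\,ds'\le1+Ce^{-s},
$$

which proves (15).

## 5. Superradiance of a Light Scalar Field

In this section $H>0$ and $\mu^2+H^2\to0$, so that $L\to\infty$. The ratio $\beta\ge0$ is arbitrary. The black hole potential and the barrier are then separated by a cavity of length about $L$ in the coordinate $s$.

A subscript $0$ on $\mathcal I,\mathcal R,Z,k$ refers to the problem with $\mu=H=0$. In that problem $k_0=\omega/\gamma$, and (5) has the Frobenius solutions $e^{\pm ik_0s}(1+O(e^{-s}))$. The Wronskian $2ik_0\mathcal I_0$ is analytic near the real $\omega$ axis, including $\omega=0$. By (7) it does not vanish for $\omega>\omega_*$, so it has finitely many zeros in $[0,\omega_*]$. We call a compact interval $B\subset(0,\omega_*)$ that avoids these zeros a *band*.

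### 5.1 Matching across the cavity

Let $\mathrm{Re}\,\omega$ lie in any compact subset of $(0,\infty)$, and let $0\le\mathrm{Im}\,\omega\le b/L$ with $b$ fixed. We match on the interval $L/2\le s\le L/2+1$.

*The ingoing solution.* On $[s_1,L]$ the propagator of the $\mu=H=0$ equation is bounded. By (6) and $V\le e^{s-L}$, the coefficients of the true equation differ from those of that equation by $O(e^{s-L})$. The Cauchy data at $s_1$ differ by $O(e^{-L})$. By Duhamel's formula and Gronwall's inequality, the two ingoing solutions differ by $O(e^{s-L})$ in $C^1$. On the matching interval, therefore,

$$
u_{in}=\mathcal I_0e^{-iks}+\mathcal R_0e^{iks}+O(e^{-L/2})\quad\text{in }C^1. \tag{16}
$$

*The outgoing solution.* To use (15) we must compare $\chi_{i\delta}$ with $c_+$. For a complex variable $\kappa$, equations (9) and (10) give

$$
(1+\beta)^{-2i\kappa}\chi_\kappa=\Gamma(1-2i\kappa)\Big[\Gamma(-2i\kappa)\,\Pi F_++\Gamma(2i\kappa)\frac{\cosh\pi\nu}{\pi}e^{2i\kappa(L-s)}F_-\Big],
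$$

with $\Pi$ and $F_\pm$ evaluated at $\kappa$. The left side is analytic for $|\kappa|<\frac12$. On the circle $|\kappa|=2b/\gamma L$, which encloses $i\delta$, the right side is $O(LN)$. The maximum principle gives $(1+\beta)^{2\delta}\chi_{i\delta}\le CLN$. The lower bound on $\Pi$ gives $(1+\beta)^{2\delta}|c_+(k)|\ge N/C$. Hence $\chi_{i\delta}\le CL|c_+|$, and (9), (14) and (15) yield

$$
u_{up}/c_+=e^{iks}+\sigma e^{-iks}+O(Le^{-L/2}). \tag{17}
$$

The remainder $d$ in (17) satisfies $\partial_s^2d+k^2d=(V-E)u_{up}/c_+=O(e^{-L/2})$ on an interval of unit length. So (17) also holds in $C^1$.

Taking the Wronskian of (16) and (17), we obtain

$$
\mathcal I/c_+=\mathcal I_0-\sigma\mathcal R_0+O(Le^{-L/2}). \tag{18}
$$

### 5.2 The amplification factor and its average

On a band, $-W(r_+)/\tilde\gamma k$ equals its $H=0$ value $|\mathcal I_0|^2Z_0$ up to a factor $1+O(H^2)$. Substituting (18) into (8) proves the following.

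**Theorem 1.** *Uniformly for $\omega$ in a band and for all $\beta\ge0$,*

$$
Z=\frac{\mathcal T\,Z_0\,\big(1+O(H^2)\big)}{\big|1-\sigma\,\mathcal R_0/\mathcal I_0+O(Le^{-L/2})\big|^2}, \tag{19}
$$

*with $\mathcal T$ and $\sigma$ given by (11) and (12).*

At $\mu=0$ we have $\mathcal T=1$ and $\sigma=0$. Thus $Z_0$ is the $\Lambda\to0$ limit of the massless factor studied in [11], and (19) expresses the massive sector through massless scattering data.

Now suppose also that $\beta\to\infty$. Then $\mathcal T\sim4\sinh^2(2\pi\omega/\gamma)\,e^{-2\pi\mu/H}$, and by (13)

$$
\frac Z{\mathcal T}=\frac{Z_0}{\big|1-\sqrt{1+Z_0}\,e^{i\vartheta}\big|^2}+o(1),\qquad
\vartheta=\frac{2L\omega}\gamma+\arg\frac{\Gamma(2ik_0)\,\mathcal R_0}{\Gamma(-2ik_0)\,\mathcal I_0}.
$$

The fraction is a Poisson kernel in $\vartheta$ with mean value $1$. Its Fourier series converges uniformly on the band, and the nonconstant terms integrate to $o(1)$ by the Riemann–Lebesgue lemma. For every band $B$, as $\mu\to0$ and $H/\mu\to0$, we conclude that

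$$
\int_BZ\,d\omega\;\sim\;4\,e^{-2\pi\mu/H}\int_B\sinh^2\frac{2\pi\omega}{\gamma}\,d\omega . \tag{20}
$$

The spin, the field charge and the multipole numbers enter (20) only through the location of the superradiant window.

### 5.3 Growing modes

The gain of a wave in one round trip of the cavity is

$$
G=|\sigma\mathcal R_0/\mathcal I_0|^2=(1-\mathcal T)(1+Z_0).
$$

By (11),

$$
G>1\iff Z_0\cosh^2\pi\nu>\sinh^22\pi k. \tag{21}
$$

Since $k_0\mathcal I_0$ is bounded near $\omega=0$, equation (8) gives $Z_0\ge c\,\omega$ for small $\omega>0$ and some $c>0$. The right side of (21) is quadratic in $\omega$ there. Hence for every $\beta_0>0$ there is a band $B$ on which $G$ exceeds $1$ by a fixed margin, for all $\beta\ge\beta_0$ and all large $L$. If $\beta_0$ is large, $B$ may be any prescribed band.

The function $\hat\sigma\mathcal R_0/\mathcal I_0$ is analytic and bounded near $B$ uniformly in $\beta$, and its modulus on $B$ is $\sqrt G$. The phase of $\sigma\mathcal R_0/\mathcal I_0$ therefore has derivative $2L/\gamma+O(1)$. So $\sigma\mathcal R_0/\mathcal I_0$ is positive at $L|B|/\pi\gamma+O(1)$ points $\omega_n\in B$, with spacing asymptotic to $\pi\gamma/L$.

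Put $\omega=\omega_n+\gamma\zeta/2L$, with $\zeta$ bounded and $\mathrm{Im}\,\zeta\ge0$. Then (18) reads

$$
\frac{\mathcal I}{c_+\mathcal I_0}=1-\sqrt{G(\omega_n)}\,e^{i\zeta}+O(1/L).
$$

The leading term has a simple zero at $\zeta=\frac i2\ln G(\omega_n)$, in the upper half plane. Rouché's theorem gives a zero of $\mathcal I$ within $O(1/L)$ of it. This proves:

**Theorem 2.** *For every $\beta_0>0$ there are a band $B$ and a number $L_0$ with the following property. If $\mu^2\ge\beta_0H^2$ and $L\ge L_0$, the $(l,m)$ sector has at least $L|B|/\pi\gamma-C$ growing modes, with frequencies*

$$
\omega=\omega_n+\frac{i\gamma}{4L}\ln G(\omega_n)+O(L^{-2}). \tag{22}
$$

For $H\ll\mu$ the growth rate is asymptotic to $\gamma\ln(1+Z_0)/[8\ln(\gamma/\mu)]$. On Kerr, by comparison, it scales as $\mu^{4l+5}$ [3].

Kerr–$dS$, the $Q=0$ member of the family, is mode stable for $\mu^2+2H^2\le\sqrt2\Lambda$, that is, for $\beta\le3\sqrt2-2$ [6]. Theorem 2 shows that with any $Q\neq0$ this stability is lost at each fixed $\beta>0$ once $\Lambda$ is small enough.

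## 6. Superradiance of a Scalar Field of Fixed Mass

We now let $H\to0$, with $\mu$ in a compact subset of $(0,\infty)$ and $\omega$ real and bounded. The mass need not be small.

### 6.1 Amplification factor at the cosmological horizon

Define

$$
c_0=\Gamma(1-2ik)\,\eta^{ik}\epsilon^{-2ik}\,\frac{\cosh\pi\nu}{\pi}.
$$

By (10) and (13),

$$
c_-/c_0=\Gamma(2ik)\,\eta^{-ik},\qquad c_+/c_0\to\Gamma(-2ik)\,\eta^{ik}. \tag{23}
$$

At fixed $s$ we have $z\to0$ and $\beta z\to\eta e^s$. The first bound in (14) allows dominated convergence, so $F_\pm\to{}_0F_1(;1\pm2ik;\eta e^s)$. The series for the modified Bessel function [18, §§10.25, 10.27] then gives

$$
\psi/c_0\to2K_{2ik}(X),\qquad X=2\sqrt\eta\,e^{s/2}. \tag{24}
$$

The convergence is locally uniform in $s$ and in $k\ne0$ with $|\mathrm{Im}\,k|\le\frac14$. Both sides are analytic at $k=0$, so the maximum principle extends it to that point.

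At $H=0$, equation (5) has an irregular singular point of rank one at $X=\infty$. It has solutions $X^{-1/2}e^{\pm X}(1+O(1/X))$, which may be differentiated and depend analytically on the parameters [19, Ch. 7]. Exactly one solution satisfies $u_K\sim\sqrt{2\pi/X}\,e^{-X}$, and it is real.

We claim that $u_{up}/c_0\to u_K$. For real $k$ we have $|c_0(k)|=|\Gamma(1-2ik)|\,c_0(0)$. So (15) and (24) show that $u_{up}/c_0$ is locally bounded on $[s_1,\infty)$. Since it solves (5), it is precompact in $C^1_{loc}$. Every limit $u$ solves the $H=0$ equation and obeys

$$
|u-2K_{2ik}(X)|\le Ce^{-s}K_0(X).
$$

This forces $u=u_K$. The same argument applies along any convergent sequence of parameters. Therefore

$$
\mathcal J_H:=[u_{in},u_{up}/c_0]\;\to\;\mathcal J:=[u_{in},u_K]\big|_{H=0}
$$

locally uniformly in $(\omega,\mu)$.

The limit is fixed by the growth of the ingoing solution at $\Lambda=0$. Define

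$$
\mathcal A(\omega,\mu)=\lim_{r\to\infty}r^{5/4}e^{-2\mu\sqrt{r/\gamma}}\,R_{in}(r)\big|_{H=0}. \tag{25}
$$

Since $X=2\mu\sqrt{r/\gamma}+O(r^{-1/2})$, evaluating the Wronskian at infinity gives $\mathcal J=-2\sqrt{\pi\mu}\,\gamma^{-1/4}\mathcal A$.

If $\mathcal A=0$, then $u_{in}$ is a multiple of the real function $u_K$ and carries no flux. By (7) this requires $\omega=\omega_*$. Let

$$
\mathcal S=\{\mu>0:\ \mathcal A(\omega_*,\mu)=0\}.
$$

These are the masses at which the $\Lambda=0$ black hole supports a stationary scalar cloud.

Using $|\Gamma(1-2ik)|^2=2\pi k/\sinh2\pi k$, equation (8) becomes the exact identity

$$
Z=\frac{-2\pi\,W(r_+)\sinh2\pi k}{\tilde\gamma\,\cosh^2(\pi\nu)\,|\mathcal J_H|^2}.
$$

Finally, $\cosh^2\pi\nu=\frac14e^{2\pi\mu/H}(1+O(H))$. We have proved:

**Theorem 3.** *Let $\mu>0$. As $\Lambda\to0$,*

$$
Z=\frac{2(r_+^2+a^2)(\omega_+-\omega)\sinh\!\big[2\pi(\omega-\omega_c)/\gamma\big]}{\mu\sqrt\gamma\,|\mathcal A(\omega,\mu)|^2}\;e^{-2\pi\mu\sqrt{3/\Lambda}}\,\big(1+o(1)\big). \tag{26}
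$$

*This holds uniformly on compact sets of real $(\omega,\mu)$ that avoid the points $(\omega_*,\mu_*)$ with $\mu_*\in\mathcal S$. In particular, for $\mu\notin\mathcal S$ it holds uniformly over the whole superradiant window, and $e^{2\pi\mu/H}\max_\omega Z$ has a finite positive limit.*

The exponent agrees with the leading barrier action. Indeed $\int_{r_0}^{r_c}\mu f^{-1/2}dr=\pi\mu/H$, in place of the value $2\mu/H$ given for the action in [11].

### 6.2 The exceptional masses

*The set $\mathcal S$ is discrete.* At $\omega=\omega_*$ the function $\mathcal J$ is real. Put $R_K=u_K/\sqrt h$. At a zero of $\mathcal J$, the functions $R_{in}$ and $R_K$ are proportional. Apply Green's identity to $(R_K,\partial_{\mu^2}R_{in})$ below an arbitrary radius and to $(R_{in},\partial_{\mu^2}R_K)$ above it. The result is

$$
\gamma\,\partial_{\mu^2}\mathcal J=-\int_{r_+}^\infty\big(r^2+\partial_{\mu^2}\lambda\big)R_{in}R_K\,dr\neq0 . \tag{27}
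$$

So every zero is simple.

*The set $\mathcal S$ is infinite.* At $\omega_*$ the massless ingoing solution is real, so $\mathcal R_0=\bar{\mathcal I}_0\ne0$. Let $H\to0$ in (18) at fixed small $\mu$ and use (23). With $k_0=\omega_*/\gamma$, this gives

$$
\mathcal J(\omega_*,\mu)=-4k_0\,\mathrm{Im}\big[\Gamma(-2ik_0)\,\mathcal I_0\,(\mu/\gamma)^{2ik_0}\big]+O(\mu|\ln\mu|).
$$

The leading term is a sinusoid in $\ln\mu$. Hence $\mathcal S$ contains a sequence $\mu_n\to0$ with

$$
\mu_{n+1}/\mu_n\to e^{-\pi\gamma/2\omega_*}. \tag{28}
$$

*Each cloud gives a pole of $Z$.* Let $\mu_*\in\mathcal S$, and choose $s_2\ge s_1$ at which the cloud does not vanish. Near $(\omega_*,\mu_*)$, the function

$$
\mathfrak m_H=\Big(\frac{\partial_su_{up}}{u_{up}}-\frac{\partial_su_{in}}{u_{in}}\Big)\Big|_{s_2}
$$

converges uniformly to $\mathfrak m_0=\mathcal J/(u_{in}u_K)|_{s_2}$. By (7), $\mathrm{Im}\,\mathfrak m_0=W(r_+)/\gamma|u_{in}|^2$, which has the sign of $\omega-\omega_*$. By (27), the real function $\mathfrak m_0(\omega_*,\cdot)$ changes sign at $\mu_*$.

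There are thus arbitrarily small rectangles around $(\omega_*,\mu_*)$ on which $\mathrm{Im}\,\mathfrak m_0$ has strictly opposite signs on one pair of opposite sides, and $\mathrm{Re}\,\mathfrak m_0$ has strictly opposite signs on the other pair. For small $H$ the same holds for $\mathfrak m_H$. By the Poincaré–Miranda theorem [20], a continuous map with this sign pattern has a zero in the rectangle.

At that zero $\mathcal I=0$, $\mathcal R\neq0$ and $k>0$. Equation (7) then places the frequency strictly inside the superradiant window. This proves:

**Theorem 4.** *The set $\mathcal S$ is discrete in $(0,\infty)$ and contains a sequence satisfying (28). For each $\mu_*\in\mathcal S$ and all small $\Lambda$, there are a mass $\mu(\Lambda)\to\mu_*$ and a real superradiant frequency $\omega(\Lambda)\to\omega_*$ at which $Z$ is infinite.*

The exclusion in Theorem 3 is therefore necessary. Since $\mu_n\to0$, these poles occur inside the regime $\Lambda\ll Q^2\mu^2\ll1$ considered in [11].

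### 6.3 Comparison with general relativity

For Kerr–Newman–$dS$ with $a^2+Q^2<M^2$, the term $\gamma r^3$ in (1) is replaced by $Q^2$, and the term $\gamma r$ in (4) is absent. Fix a frequency $\omega>\mu$ that is superradiant for both black holes at $\Lambda=0$.

With $\Psi=\sqrt{r^2+a^2}\,R_{in}$ and $dr_*=(r^2+a^2)\,dr/\Delta$, the GR equation is $\partial_{r_*}^2\Psi+U\Psi=0$, where $U$ is the potential in Eq. (20) of [11]. Now $r_c=O(1/H)$. For $r_1\le r\le r_c$ we therefore have

$$
U=\omega^2-\mu^2(1-H^2r^2)+O(1/r),
$$

and the remainder has derivative $O(r^{-2})$. For large fixed $r_1$, it follows that $U\ge(\omega^2-\mu^2)/2$ and that $U$ has bounded variation, uniformly in $H$.

The energy $\mathcal E=|\partial_{r_*}\Psi|^2+U|\Psi|^2$ obeys $|\partial_r\ln\mathcal E|\le|\partial_rU|/U$, and it is bounded at $r_1$. So it is bounded at $r_c$, and hence so is the incident amplitude. Flux conservation, as in (8), then bounds $Z^{GR}$ below by a positive constant. Combined with (26), this gives

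$$
Z^{CWG}/Z^{GR}=O\big(e^{-2\pi\mu\sqrt{3/\Lambda}}\big). \tag{29}
$$

## 7. Discussions and Conclusion

We have proved the suppression of massive superradiance in CWG relative to GR that was proposed in [11], and found its exact leading form (26). The suppression factor is $e^{-2\pi\mu/H}$. For light fields, (19) describes the whole passage from the massless to the exponentially suppressed regime, and (20) gives the band-integrated amplification in closed form.

Small amplification at the cosmological horizon does not imply stability. The barrier that reduces the transmitted flux also returns the amplified wave to the black hole. This produces the poles of Theorem 4 and the growing modes of Theorem 2, whose number diverges at least logarithmically as $\mu,\Lambda\to0$. For light massive fields, the charge term of CWG therefore promotes instability. In an unstable sector, $Z$ describes only the stationary response, since a wave packet can also excite the growing modes.

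The results concern test fields in the conformal frame of Section 2, with one multipole fixed. The constants are not uniform as $Q\to0$ or near extremality. We have not obtained a rate for the error in (26). The coefficients $\mathcal A$, $\mathcal I_0$ and $\mathcal R_0$ are $\Lambda$-independent connection coefficients, not elementary functions. Natural next problems are the joint limit $\gamma\sim H$, which connects CWG to Kerr–$dS$, and the nonlinear end state of the instability.

## Appendix A. The Remainder in the Normal Form

Primes denote $r$-derivatives. From (2), $f'=\gamma-2H^2r$, so the terms $-2H^2r^2+\gamma r$ in (4) equal $rf'$. Substitute $R=u/\sqrt h$ and use

$$
(fhR')'=\sqrt h\,(fu')'-u\,\big(f(\sqrt h)'\big)'.
$$

After multiplying by $f/\tilde\gamma^2\sqrt h$, we obtain (5) with

$$
\tilde\gamma^2E=\Big(\frac{W^2}{h^2}-\tilde\gamma^2k^2\Big)-\frac fh\Big[\lambda+\mu^2(r^2-h)+f'\Big(\frac{h'}2-r\Big)+f\Big(\frac{h''}2-\frac{h'^2}{4h}\Big)\Big]. \tag{A.1}
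$$

Let $\xi=1/x=\tilde\gamma(e^{-s}+\epsilon)$. The functions $\xi r$, $\xi^2W$ and $\xi^2h$ are polynomials in $\xi$ with coefficients analytic in the parameters. The last of these equals $1$ at $\xi=0$ and has no zero for $s_1\le s\le\infty$ when $H$ is small. Moreover,

$$
\xi^2f=\tilde\gamma^2e^{-s},\qquad \xi f'=\tilde\gamma\xi-2H^2,\qquad r^2-h=-p_1-p_2\xi,\qquad \frac{h'}2-r=-\frac{p_2\xi^2}2,
$$

$$
\frac{h''}2-\frac{h'^2}{4h}=\xi^2\Big[p_2\xi+\frac{p_1+p_2\xi(1+\xi r)-p_2^2\xi^4/4}{\xi^2h}\Big].
$$

The square bracket in (A.1) is therefore analytic in $(e^{-s},\omega,\mu^2,H^2)$. Its prefactor is $f/h=\tilde\gamma^2e^{-s}/(\xi^2h)$. The first term of (A.1) is analytic in the same variables, and it vanishes at $e^{-s}=0$ by the definition of $k$. Thus $e^sE$ is analytic, and (6) follows.

## References

1. R. Brito, V. Cardoso and P. Pani, *Superradiance*, Lect. Notes Phys. **971** (Springer, 2020).
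2. W. H. Press and S. A. Teukolsky, Nature **238**, 211 (1972).
3. S. Detweiler, Phys. Rev. D **22**, 2323 (1980).
4. Y. Shlapentokh-Rothman, Commun. Math. Phys. **329**, 859 (2014).
5. G. Mascher, K. Destounis and K. D. Kokkotas, *Charged black holes in de Sitter space: superradiant amplification of charged scalar waves and resonant hyperradiation*, arXiv:2204.05335.
6. P. Hintz, *Mode stability for the Klein–Gordon equation on subextremal Kerr–de Sitter spacetimes*, arXiv:2608.25868.
7. P. D. Mannheim and D. Kazanas, Phys. Rev. D **44**, 417 (1991).
8. H.-S. Liu and H. Lü, JHEP **02** (2013) 139.
9. R. A. Konoplya, *Conformal Weyl gravity via two stages of quasinormal ringing and late-time behavior*, arXiv:2012.13020.
10. M. Momennia, *Novel echoes from black holes in conformal Weyl gravity*, arXiv:2502.03706.
11. O. Gartlan, J. March, L. Rodriguez, S. Rodriguez and Y. Shen, *Superradiant suppression of non-minimally coupled scalar fields for a rotating charged dS black hole in conformal Weyl gravity*, arXiv:2604.04352.
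12. V. Cardoso and J. P. S. Lemos, Phys. Rev. D **67**, 084020 (2003).
13. M. Momennia and S. H. Hendi, Phys. Rev. D **99**, 124025 (2019).
14. A. Vilenkin, Phys. Lett. B **78**, 301 (1978).
15. K. Glampedakis, S. J. Kapadia and D. Kennefick, *On the superradiance-tidal friction correspondence*, arXiv:1312.1912.
16. S. Hod, Phys. Rev. D **86**, 104026 (2012).
17. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).
18. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
19. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
20. W. Kulpa, Amer. Math. Monthly **104**, 545 (1997).
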